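# Twice-scattered particles miss the incoming line: a short proof of stability in stationary inverse transport

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short, self-contained proof of the Bal–Jollivet stability theorem for the stationary linear Boltzmann equation in dimension $n\ge3$. Earlier proofs need a regularity theorem for the multiple-scattering kernel and families of shrinking test functions. We need neither. We test the response to a point source against one sign function, carried by the lines that meet the incoming line. Multiple scattering then contributes exactly zero, because a plane has measure zero. Both stability estimates follow at once.

## 1. Setting and results

Let $n\ge3$ and $B=\{x\in\mathbb R^n:|x|<R\}$. The velocity space $V$ is either $\mathbb S^{n-1}$ with surface measure or an open subset of $\mathbb R^n$ with Lebesgue measure. We assume $v_0:=\inf_V|v|>0$. All functions are real-valued.

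A *ray* $\ell=(x,v)$ is the line $x+\mathbb Rv$ traversed with velocity $v$. The space of rays and its measure are
$$F=\{(x,v)\in B\times V:\ x\cdot v=0\},\qquad d\ell=|v|\,dx\,dv .$$
The phase space is $O=\{(x+tv,v):(x,v)\in F,\ |tv|<R\}$, which contains $B\times V$. For $(y,v)\in O$, let $[y,v]\in F$ denote the ray through $y$ with velocity $v$. By Fubini's theorem,
$$\int_O g\,dy\,dv=\int_F\int_{|tv|<R}g(x+tv,v)\,dt\,d\ell. \tag{1}$$
We identify the incoming and outgoing boundaries $F_\pm=\{(x\pm Rv/|v|,v):(x,v)\in F\}$ with $F$.

The transport problem is
$$v\cdot\nabla_yu+\sigma u=Qu\ \text{ in }O,\qquad u|_{F_-}=f,\qquad Qu(y,v)=\int_Vk(y,w,v)u(y,w)\,dw .$$

**(H1)** The coefficients $\sigma(y,v)$ and $k(y,w,v)$ are nonnegative Borel functions that vanish for $y\notin B$. Both $\sigma$ and $\sigma_p(y,w)=\int_Vk(y,w,v)\,dv$ are bounded.

The attenuations along a half-line, a line and a broken line are
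$$e_\pm(y,v)=e^{-\int_0^\infty\sigma(y\pm sv,v)\,ds},\qquad a([y,v])=e_-(y,v)e_+(y,v),\qquad E(y,w,v)=e_-(y,w)e_+(y,v).$$
As in [2], the transport problem is understood in its integral form $u=Jf+Ku$, where
$$Jf(y,v)=e_-(y,v)f([y,v]),\qquad Ku(y,v)=\int_0^\infty e^{-\int_0^t\sigma(y-sv,v)\,ds}\,Qu(y-tv,v)\,dt .$$

**(H2)** The operator $I-K$ has a bounded inverse on $L^1(O,|v|\,dy\,dv)$.

By (1), $\int_O|v||Jf|\le2R\|f\|_{L^1(F)}$. Since $|v|\ge v_0$, the solution operator $U=(I-K)^{-1}J$ is bounded from $L^1(F)$ to $L^1(O)$. The *albedo operator* sends $f$ to the outgoing value of $u=Uf$:
$$\mathcal Af(\ell)=a(\ell)f(\ell)+\int_{\mathbb R}(e_+Qu)(x+tv,v)\,dt,\qquad \ell=(x,v). \tag{2}$$
It is bounded on $L^1(F)$, by (1) and (H1).

**(H3)** There is an open convex set $X$, with $C^1$ boundary and $\overline X\subset B$, such that $\sigma$ and $k$ are bounded and continuous on $X\times V$ and $X\times V\times V$, and vanish for $y\notin X$.

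These are the hypotheses of [2], where $K$ has the opposite sign. In [2], (H1) is imposed almost everywhere and the values on $\partial X$ are unspecified. This makes no difference. Changes on null sets do not affect $\mathcal A$. Under (H3), Fatou's lemma turns an almost-everywhere bound on $\sigma_p$ into a bound everywhere. Finally, a line that meets $X$ meets $\partial X$ in only two points.

Let $(\tilde\sigma,\tilde k)$ be a second pair of coefficients, mark the associated objects with a tilde, and put
$$\delta=\|\mathcal A-\tilde{\mathcal A}\|_{L^1(F)\to L^1(F)} .$$

**Theorem 1.** *Suppose both pairs satisfy (H1) and (H2). Then, for almost every ray $\ell=(x,w)$,*
$$|a-\tilde a|(\ell)+\int_{\mathbb R}\int_V|kE-\tilde k\tilde E|(x+tw,w,v)\,dv\,dt\ \le\ \delta. \tag{3}$$
*If both pairs also satisfy (H3) with the same $X$, then (3) holds for every ray that meets $X$.*

This contains the main theorem of [2].

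**Corollary 2** (Bal–Jollivet [2, Theorem 3.2]). *Under (H1)–(H3), every ray $\ell=(x,w)$ that meets $X$ satisfies $|a-\tilde a|(\ell)\le\delta$ and*
$$\int_{\mathbb R}\int_V\big(|k-\tilde k|E\big)(x+tw,w,v)\,dv\,dt\le\delta+\frac{2R}{|w|}\,\|\tilde\sigma_p(x+tw,w)\|_{L^\infty(\mathbb R_t)}\sup_{y\in X,\,v\in V}|E-\tilde E|(y,w,v).$$

*Proof.* Integrate $|k-\tilde k|E\le|kE-\tilde k\tilde E|+\tilde k|E-\tilde E|$ and use (3). The ray spends time at most $2R/|w|$ in $X$. ∎

To match the notation of [2], use arc length $t'=|w|t$, which produces the factor $|w|^{-1}$ on the left there. The function $E(x,t,v,v')$ of [2] is our $E(x-tv/|v|,v',v)$, and the supremum in [2] runs over a set containing ours.

## 2. Earlier proofs, and what is new

Choulli and Stefanov [4] proved uniqueness by splitting $\mathcal A$ into ballistic, single-scattering and multiple-scattering parts. They showed that the last part has a kernel in $L^\infty(L^1)$, while the first two are singular when $n\ge3$. Wang [9] proved stability for spatially independent $k$.

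Bal and Jollivet [2] proved Corollary 2; see also [1, 3] for estimates on $kE-\tilde k\tilde E$. The simplest earlier proof we know is by McDowall, Stefanov and Tamasan [6, 7]. It is written for unit speed, allows measurable coefficients, and gives the estimates for almost every ray. It takes the kernel theorem of [4] as an input.

| | Bal–Jollivet [2] | McDowall–Stefanov–Tamasan [6] | This paper |
|---|---|---|---|
| Multiple scattering | Explicit double-scattering kernel and an $L^p$ estimate | The $L^\infty(L^1)$ kernel theorem of [4] | Vanishes identically (Lemma 3) |
| Point source | Limit of approximate deltas | Approximate identity at Lebesgue points | Riesz representation (Lemma 4) |
| Test functions | One family for $\sigma$, a three-parameter family for $k$ | A shrinking family for each estimate | One sign function |

What is new is the proof. It never computes or estimates the multiple-scattering kernel, and it does not need that kernel to be a function. It treats both kinds of velocity space together, including unbounded $V$. As a by-product, (3) bounds the *sum* of the two errors by $\delta$.

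The three-term expansion and the role of $n\ge3$ come from [4]. Testing against a sign comes from [2], and working at almost every ray comes from [6]. Lemma 4 is classical (compare [5]), and we include its proof.

We quote no result from transport theory. We use Fubini's theorem, dominated convergence, Fatou's lemma, the Riesz representation theorem, and this standard form of the monotone class theorem:

**(MC)** If a class of functions on a manifold $Y$ contains a dense subset of $C_0(Y)$ and is closed under pointwise limits of uniformly bounded sequences, then it contains every bounded Borel function.

## 3. Proof of Theorem 1

### Step 1. The last two collisions

For a bounded Borel function $\varphi$ on $F$, define at every point
$$S_1\varphi(y,w)=\int_Vk(y,w,v)\,e_+(y,v)\,\varphi([y,v])\,dv,$$
$$S_2\varphi(z,w')=\int_Vk(z,w',w)\int_0^\infty e^{-\int_0^t\sigma(z+sw,w)\,ds}\,S_1\varphi(z+tw,w)\,dt\,dw .$$
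Both are understood to be zero when the spatial argument is outside $B$. They are Borel functions, and
$$|S_1\varphi|\le\sup\sigma_p\,\sup|\varphi|,\qquad |S_2\varphi|\le 2Rv_0^{-1}(\sup\sigma_p)^2\sup|\varphi| .$$

Let $u=Uf$. By (2) and (1),
$$\int_F\varphi\,\mathcal Af=\int_Fa\varphi f+\int_Ou\,S_1\varphi .$$
Insert $u=Jf+Ku$ in the last term. Apply (1) to the part containing $Jf$. In the other part, the translation $y=z+tw$ gives $\int_O Ku\,S_1\varphi=\int_Ou\,S_2\varphi$. Since $f$ is arbitrary, for almost every $\ell=(x,w)$ we have
$$\mathcal A^*\varphi(\ell)=a(\ell)\varphi(\ell)+\int_{\mathbb R}\int_V(kE)(x+tw,w,v)\,\varphi([x+tw,v])\,dv\,dt+U^*(S_2\varphi)(\ell). \tag{4}$$

### Step 2. Twice-scattered particles miss any given line

**Lemma 3.** *Let $L\subset\mathbb R^n$ be a line. If $\varphi$ vanishes on every ray that misses $L$, then $S_2\varphi=0$ everywhere.*

*Proof.* Let $y\notin L$. The ray $[y,v]$ can meet $L$ only if $v$ lies in the two-dimensional space spanned by $L-y$. Since $n\ge3$, such $v$ form a null set in $V$. Hence $S_1\varphi(y,\cdot)=0$ for all $y\notin L$.

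Now fix any $z$. Almost every $w$ is not parallel to $L$, and then $z+tw\in L$ for at most one $t$. So the inner integral in $S_2\varphi$ is zero for almost every $w$. ∎

### Step 3. Point sources

**Lemma 4.** *Let $Y$ be $F$ or $O$, and let $T:L^1(F)\to L^1(Y)$ be any bounded operator. There are signed Borel measures $T_\ell$ on $Y$, of total variation at most $\|T\|$, such that for each bounded Borel $\psi$,*
$$T^*\psi(\ell)=\int_Y\psi\,dT_\ell\quad\text{for almost every }\ell .$$

*Proof.* Let $D$ be a countable dense $\mathbb Q$-linear subspace of $C_0(Y)$. Choose a representative of $T^*\psi$ for each $\psi\in D$. For $\ell$ outside one null set, the map $\psi\mapsto T^*\psi(\ell)$ is $\mathbb Q$-linear on $D$ and bounded by $\|T\|\sup|\psi|$, since these are countably many conditions. It extends to $C_0(Y)$, and the Riesz theorem gives $T_\ell$. On the null set, put $T_\ell=0$.

Consider the bounded Borel $\psi$ for which $\ell\mapsto\int\psi\,dT_\ell$ is measurable and
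$$\int_Y\psi\,Tf=\int_Ff(\ell)\Big(\int_Y\psi\,dT_\ell\Big)d\ell\quad\text{for all }f\in L^1(F).$$
This class contains $D$. By dominated convergence it is closed under bounded pointwise limits. Apply (MC). ∎

Apply Lemma 4 to $\Delta=\mathcal A-\tilde{\mathcal A}$, to $U$ and to $\tilde U$, and write $b=kE-\tilde k\tilde E$. By (4), for almost every $\ell=(x,w)$ the identity
$$\begin{aligned}\int_F\varphi\,d\Delta_\ell={}&(a-\tilde a)(\ell)\,\varphi(\ell)+\int_{\mathbb R}\int_Vb(x+tw,w,v)\,\varphi([x+tw,v])\,dv\,dt\\&+\int_OS_2\varphi\,dU_\ell-\int_O\tilde S_2\varphi\,d\tilde U_\ell\end{aligned} \tag{5}$$
holds simultaneously for all $\varphi$ in a countable dense subset of $C_0(F)$.

Fix such an $\ell$. By dominated convergence, every term of (5) passes to bounded pointwise limits in $\varphi$. By (MC), identity (5) therefore holds at this $\ell$ for *every* bounded Borel $\varphi$. In particular, $\varphi$ may now depend on $\ell$ and may be carried by a null set.

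### Step 4. One test function

Let $L=x+\mathbb Rw$. If $x+tw\in B$ and $v\notin\mathbb Rw$, the ray $[x+tw,v]$ meets $L$ exactly at $x+tw$. So it differs from $\ell$, and it determines $(t,v)$ uniquely and continuously. These rays form a $\sigma$-compact set. Hence we obtain a Borel function $\varphi$ with $|\varphi|\le1$ by setting
$$\varphi(\ell)=\operatorname{sgn}\big((a-\tilde a)(\ell)\big),\qquad\varphi([x+tw,v])=\operatorname{sgn}b(x+tw,w,v)\ \text{ for such }(t,v),$$
and $\varphi=0$ on all other rays.

Insert this $\varphi$ in (5). The last two terms vanish by Lemma 3. The first two add up to the left side of (3), since $V\cap\mathbb Rw$ is null. The left side of (5) is at most the total variation of $\Delta_\ell$, hence at most $\delta$. This proves (3) for almost every ray.

### Step 5. Every ray

Assume (H3). A line through a point of $X$ meets $\partial X$ in only two points. By dominated convergence, $e_\pm$ and $\tilde e_\pm$ are therefore continuous on $X\times V$. Hence $b$ is continuous on $X\times V\times V$, and $a-\tilde a$ is continuous at each ray that meets $X$.

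Let $\ell=(x,w)$ meet $X$. Sets of full measure are dense in $F$, so there are rays $(x_j,w_j)\to\ell$ that satisfy (3). For all $(t,v)$,
$$|b(x+tw,w,v)|\le\liminf_j|b(x_j+tw_j,w_j,v)| .$$
This follows from continuity if $x+tw\in X$, and the left side is zero otherwise. Fatou's lemma gives (3) at $\ell$. ∎

## 4. The Hölder estimates

The proof of the main theorem is complete. For completeness, we also derive the Hölder estimates of [2, Theorem 3.4]. This deduction follows [9, 2] and is not new. Here $H^s(X)$ is the space of restrictions to $X$ of elements of $H^s(\mathbb R^n)$.

**Corollary 5.** *Assume (H1)–(H3) for both pairs, $V_0:=\sup_V|v|<\infty$, and $\{v/|v|:v\in V\}=\mathbb S^{n-1}$. Let $m=n/2+\tilde r$ with $\tilde r>0$. Suppose that $\sigma,\tilde\sigma$ do not depend on $v$ and have $H^m(X)$ norm at most $M$, and that $\sigma_p,\tilde\sigma_p\le M$. Then*
$$\|\sigma-\tilde\sigma\|_{H^s(X)}\le C\delta^{\frac{n+2(\tilde r-s)}{n+1+2\tilde r}}\qquad(-\tfrac12\le s<m).$$
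*Moreover, let $0<r<\tilde r$ and $\theta=\frac{2(\tilde r-r)}{n+1+2\tilde r}$. For every ray $(x,w)$ that meets $X$,*
$$\int_{\mathbb R}\int_V|k-\tilde k|(x+tw,w,v)\,dv\,dt\le C(\delta+\delta^\theta),$$
*and $\|k-\tilde k\|_{L^1(\mathbb R^n\times V\times V)}\le C(\delta+\delta^\theta)$. The constants depend only on $n,R,X,v_0,V_0,M$ and the exponents.*

*Proof.* Sobolev embedding bounds $\sigma$ and $\tilde\sigma$, so $a,\tilde a,E\ge c>0$. Let $h=\sigma-\tilde\sigma$, and let $Ph(x,\omega)=\int_{\mathbb R} h(x+t\omega)\,dt$ be its X-ray transform. On rays that meet $X$, Corollary 2 gives
$$|Ph(x,v/|v|)|=|v|\,|\log a-\log\tilde a|(x,v)\le C\delta .$$
On all other lines $Ph=0$. The Fourier slice theorem and Plancherel's theorem [8, Chapter II] give
$$\|h\|^2_{H^{-1/2}(\mathbb R^n)}\le\int_{\mathbb R^n}\frac{|\hat h(\xi)|^2}{|\xi|}\,d\xi=c_n\int_{\mathbb S^{n-1}}\int_{\omega^\perp}|Ph|^2\,dx\,d\omega\le C\delta^2 .$$
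The first estimate now follows from the interpolation inequality
$$\|h\|_{H^s(X)}\le C\|h\|_{H^{-1/2}(X)}^{\lambda}\|h\|_{H^m(X)}^{1-\lambda},\qquad\lambda=\frac{m-s}{m+1/2}.$$

Taking $s=n/2+r$ gives $\sup|h|\le C\delta^\theta$, so $|E-\tilde E|\le4Rv_0^{-1}\sup|h|\le C\delta^\theta$. Corollary 2 and $E\ge c$ give the second estimate. Since $F$ has finite measure, integrating it over $F$ and using (1) gives the third. ∎

**Measurements on $\partial X$.** The variant [2, Theorem 4.3] uses $\Gamma_\pm=\{(y,v)\in\partial X\times V:\pm\nu(y)\cdot v>0\}$, where $\nu$ is the outer normal, with measure $|\nu\cdot v|\,dS\,dv$. Since $X$ is convex, $(y,v)\mapsto[y,v]$ identifies each of these with the open set $F_X\subset F$ of rays meeting $X$, with measure $d\ell$. The well-posedness hypothesis made there gives a bounded solution operator $L^1(F_X)\to L^1(X\times V)$, and this boundedness is all we used from (H2). The proofs above therefore apply with $F_X$, $X\times V$ and $X$ in place of $F$, $O$ and $B$.
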